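# Walls and Corners of Random-Plane Cages at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperplane random Lorentz gas models a glassy cage as a random convex polytope. The growth of its face numbers with dimension $d$ was known only at zero and infinite density, and a geometrical transition at zero density had been conjectured. We prove that conjecture and determine the growth of the facet and mean vertex numbers at every density, including densities that vary arbitrarily with $d$. The vertex number is exponential precisely when the density stays away from zero. At fixed density the facet number follows a law found in neither limit, $\exp[(w+o(1))\sqrt d]$ with $w$ explicit. More generally, there are $\exp[(w+o(1))\sqrt{kd}]$ faces of codimension $k=o(d)$. A second crossover, at density of order $\sqrt d$, leads to polynomial growth. The proofs rest on an exact recursion in the dimension for the extent of the cage.

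***Introduction –*** The replica theory of simple glasses predicts the size and volume of the cage around a particle in the limit $d\to\infty$ [1]. It says much less about the boundary of that cage. How many walls does a cage have, and how many corners?

These questions become precise in the hyperplane random Lorentz gas (hRLG) of Bonnet, Charbonneau and Folena [2], in which each spherical obstacle is replaced by a tangent plane. Those authors computed the volume and jamming line of the resulting convex cell. They also identified its high-density limit with the zero cell of a stationary Poisson hyperplane tessellation, and its low-density limit with the typical Poisson–Voronoi cell. From simulations in $d\le6$, they conjectured that the crossover between the two becomes a sharp geometrical transition at zero density.

Both limits are well studied. The $d$-th root of the mean vertex number tends to $\pi$ in the first and grows as $\sqrt{2\pi d}$ in the second [3,4]. The preprint of Ref. [2] assigns these rates to the facets as well, but facets behave differently. Their mean number is asymptotic to $\sqrt{2\pi/3}\,d^{3/2}$ in the first limit [5], and their number is $(2+o(1))^d$ in the second [6]. All these results concern power-law distributions of planes, which the hRLG does not have at any finite positive density.

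We here treat the whole density axis. We first obtain the extent of the cell in a given direction, and then use it to count faces. No replica assumption is made. Complete proofs are in the Supplementary Material (SM).

***Model and exact results –*** The planes $\{x:u\cdot x=H\}$, with $H>0$, form a Poisson process. The normals $u$ are uniform on the unit sphere, and the mean number of planes within distance $H$ of the origin is
$$N(H)=d\hat\varphi\,[(1+H)^d-1],\tag{1}$$
where $\hat\varphi$ is the rescaled volume fraction of Ref. [2]. The cell $Z$ is the intersection of the half-spaces $u\cdot x\le H$. It has $f_j$ faces of dimension $j$, hence $f_0$ vertices and $f_{d-1}$ facets.

Let $T$ be one coordinate of $u$, and $T_+=\max(T,0)$. The mean number of planes separating the origin from a point at distance $r$ is
$$\Lambda(r)=\mathbb E[N(rT_+)].\tag{2}$$

The extent, or support function, of the cell is $h=\max_{x\in Z}e_1\cdot x$. Let $\Gamma_j$ denote a Gamma variable of shape $j$ and unit scale. For every $d\ge2$ and every density,
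$$\mathbb E[h^2]=\frac1d\sum_{j=1}^d\mathbb E\big[\Lambda^{-1}(\Gamma_j)^2\big].\tag{3}$$
Define $R$ and $W$ by
$$\Lambda(R)=d,\qquad W^2=\frac1d\int_0^d\Lambda^{-1}(y)^2\,dy=\int_0^R2r\Big(1-\frac{\Lambda(r)}d\Big)dr .\tag{4}$$
For every $\varepsilon>0$ there are then $c,C>0$, independent of both $d$ and $\hat\varphi$, such that
$$\mathbb P(|h-W|>\varepsilon W)\le Ce^{-cd}.\tag{5}$$

The extent is the value of a random linear program. Asymptotic values of related programs were obtained by Stojnic [7] for proportionally many Gaussian constraints, and by Bakhshi, Ostrowski and Tikhomirov [8] for many more constraints than variables. Our argument instead combines a Gamma law of a known type [9,10] with a planar identity. It is exact in finite $d$ and uses only the convexity of $N$, which makes Eq. (5) uniform in density.

The mean vertex number is determined up to a factor of $d$ in every dimension:
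$$I\le\mathbb E[f_0]\le d\,I,\qquad I=V_dD_1\,\mathbb E\big[\beta(\Lambda^{-1}(\Gamma_d))^{d-1}\big].\tag{6}$$
Here $V_d$ is the volume of the unit ball, and $D_p$ is the $p$-th absolute moment of the determinant of $d-1$ independent uniform unit vectors in $\mathbb R^{d-1}$. The function $\beta$ is
$$\beta(r)=\frac{r\,b(r)}{\Lambda(r)},\qquad b(r)=\mathbb E\big[\sqrt{1-T^2}\,N'(rT);\,T>0\big].$$

***Results –*** We now let $d\to\infty$, with $\hat\varphi$ an arbitrary function of $d$. "Typically" means with probability tending to one. Equations (7), (9), (11) and (13) hold both for the mean face numbers and, in probability, for the face numbers themselves.

One formula gives the facets at all densities. For every $\varepsilon\in(0,1)$ and large $d$,
$$N\big((1-\varepsilon)W\big)\le f_{d-1}\le N\big((1+\varepsilon)W\big).\tag{7}$$
In words, nearly every plane closer than $W$ is a wall of the cage, and the more distant planes contribute little.

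Consider first a fixed density. Let $\Phi$ be the standard normal distribution function and $A(s)=e^{s^2/2}\Phi(s)-\tfrac12$. Define $s_*$ and $w>0$ by
$$\hat\varphi A(s_*)=1,\qquad w^2=\Big(1+\frac{\hat\varphi}2\Big)s_*^2+\sqrt{\frac2\pi}\,\hat\varphi s_*-2 .\tag{8}$$
Then $\sqrt d\,W\to w$, and for every sequence $1\le k=o(d)$,
$$\log f_{d-k}\sim w\sqrt{kd}.\tag{9}$$
The facet number is thus a stretched exponential, and a single constant governs all small codimensions. The vertex number is exponential:
$$\mathbb E[f_0]^{1/d}\to v(\hat\varphi)=\sqrt{2\pi}\,\max_{s>0}\ \hat\varphi s\big(A(s)+\tfrac12\big)e^{1-\hat\varphi A(s)}.\tag{10}$$

If $\hat\varphi\to\infty$, at any speed, then $\mathbb E[f_0]^{1/d}\to\pi$ and
$$f_{d-1}=d\hat\varphi\Big[\exp\Big((1+o(1))\frac{\sqrt{2\pi d/3}}{\hat\varphi}\Big)-1\Big].\tag{11}$$
The facet count of Ref. [5] is therefore reached only for $\hat\varphi\gg\sqrt d$. Small-$d$ data had suggested that this crossover also drifts to zero density [2]. It moves to infinite density instead.

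If $\hat\varphi\to0$, at any speed, define $\theta\in(0,1)$ by
$$(1-\theta)\sqrt{1+\theta}=\hat\varphi^{1/d}.\tag{12}$$
Then $d\theta\to\infty$, and
$$f_0^{1/d}\sim\sqrt{2\pi d\theta},\qquad \log f_{d-1}\sim d\,\Sigma(\theta),\tag{13}$$
where $\Sigma(\theta)=\log\big[\sqrt{1+\theta}\,\big(1-\theta+\sqrt{\theta(1+\theta)}\big)\big]$.

Finally, at all densities and for every $\varepsilon>0$, typically
$$\sqrt{3/2}-\varepsilon\le f_0^{1/d}\le(1+\varepsilon)\,\mathbb E[f_0]^{1/d}.\tag{14}$$

The table collects the regimes, with $L=\log(1/\hat\varphi)$. Its first and last rows recover the known limits.

| Density | Facets | $\mathbb E[f_0]^{1/d}\sim$ |
|---|---|---|
| $\hat\varphi\gg\sqrt d$ | $f_{d-1}\sim\sqrt{2\pi/3}\,d^{3/2}$ | $\pi$ |
| $\hat\varphi=a\sqrt d$ | $f_{d-1}\sim a\,(e^{\sqrt{2\pi/3}/a}-1)\,d^{3/2}$ | $\pi$ |
| $\hat\varphi$ fixed | $\log f_{d-1}\sim w\sqrt d$ | $v(\hat\varphi)$ |
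| $1\ll L\ll d$ | $\log f_{d-1}\sim\sqrt{2Ld}$ | $\sqrt{4\pi L}$ |
| $L=\lambda d$ | $\log f_{d-1}\sim d\,\Sigma(\theta)$ | $\sqrt{2\pi d\theta}$ |
| $L\gg d$ | $\log f_{d-1}\sim d\log2$ | $\sqrt{2\pi d}$ |

These results prove the conjectured transition: *the vertex number is exponential in $d$, typically and on average, if and only if $\liminf\hat\varphi>0$.* They also resolve its critical window. For $\hat\varphi=\exp(-d^{\alpha})$ with $0<\alpha\le1$, one has $\log f_0\sim\frac\alpha2d\log d$. For $\hat\varphi=e^{-\lambda d}$, the facet entropy $d^{-1}\log f_{d-1}$ tends to zero when $\lambda\le0$, and its limit rises as $\sqrt{2\lambda}$ for small $\lambda>0$.

***Conclusion –*** The zero-density transition of the hRLG is real, but vertices and facets respond to it differently. Vertices become super-exponential as soon as the density vanishes. Facets are never super-exponential, and become exponential only at exponentially small density.

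Equation (7) also explains why thermodynamics misses most walls. At fixed density, the replica solution is controlled by the $O(d)$ planes at distance $O(1/d)$ [2]. Almost all facets lie much farther away, at distance close to $w/\sqrt d$.

Some questions remain open here. At non-vanishing density, Eq. (14) only brackets the typical vertex growth rate. Codimensions proportional to $d$ are not treated, apart from the vertices. We also do not prove the replica predictions of Ref. [2] for the quenched volume and the jamming line.

---

# Supplementary Material

I. hRLG extent in finite $d$
II. Density regimes
III. Facets and faces of small codimension
IV. Vertices and the geometrical transition

We repeatedly use the Mecke formula [11]. It expresses the mean of a sum over $k$-sets of planes as $1/k!$ times an integral over the $k$-fold intensity, with the remaining planes forming an independent copy of the process.

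Almost surely the planes are in general position, $Z$ is a simple polytope with the origin in its interior, and the maximizers below are unique. The constants $c,C>0$ may change from line to line.

## I. hRLG extent in finite $d$

The function $\Lambda$ is increasing and convex, with $\Lambda(0)=0$. Its inverse is therefore concave, which gives
$$R/\sqrt3\le W\le R,\qquad \Lambda^{-1}(yd)\le R\max(1,y).\tag{S1}$$

### A. Linear optimization: the extreme vertex

Let $\mathbb R^j$ be the span of $e_1,\dots,e_j$. Let $x_j$ maximize $e_1\cdot x$ on $Z\cap\mathbb R^j$, and set $h_j=e_1\cdot x_j$, so that $h=h_d$.

Exactly $j$ planes pass through $x_j$. A given $j$-set of planes, meeting in $\mathbb R^j$ at $x$, plays this role if and only if two conditions hold:

1. The point $x$ is optimal for these $j$ constraints alone.
2. No other plane separates $x$ from the origin.

Multiply the intensity by $\tau>0$, keeping $\Lambda$ as in Eq. (2). The first condition does not involve $\tau$, and the second has probability $e^{-\tau\Lambda(|x|)}$. By the Mecke formula, $\Lambda(|x_j|)$ has law $\tau^je^{-\tau y}\,\mathsf m(dy)$, with $\mathsf m$ independent of $\tau$.

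This law has mass one for every $\tau$, so $\mathsf m$ has Laplace transform $\tau^{-j}$. Hence $\mathsf m(dy)=y^{j-1}dy/(j-1)!$, and at $\tau=1$
$$\Gamma_j:=\Lambda(|x_j|)\ \text{ is Gamma distributed with shape }j.\tag{S2}$$
This is a Poisson counterpart of the Beta law of Ref. [10].

### B. Planar projection: recursion in the dimension

Consider a planar convex body with the origin in its interior. Let $\varrho(\alpha)$ be its radial function, $h(\alpha)$ its support function, and $p=h'$. For smooth $F$,
$$\int_0^{2\pi}F(\varrho^2)\,d\alpha=\int_0^{2\pi}\Big[F(h^2)-2\int_0^{|p|}(|p|-\xi)F'(h^2+\xi^2)\,d\xi\Big]d\alpha .\tag{S3}$$
For $F(z)=z$ this is the classical formula for the area in terms of the support function.

To prove Eq. (S3), first take a smooth body of positive curvature. The boundary point with normal angle $\alpha$ has squared norm $h^2+p^2$, and its polar angle changes at rate $h(h+h'')/(h^2+p^2)$. Set $g(z)=F(z)/z$ and $\Psi(h,p)=\int_0^phg(h^2+\xi^2)\,d\xi$.

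The left side of Eq. (S3) then equals $\int\Psi_p\,(h+h'')\,d\alpha$. Since $\Psi_hp+\Psi_ph''$ is a total derivative, it also equals $\int\mathcal L\,d\alpha$, where $\mathcal L=h\Psi_p-p\Psi_h$. Differentiation gives
$$\mathcal L|_{p=0}=F(h^2),\qquad \partial_p\mathcal L=-\Psi_h-pg,\qquad \partial_p^2\mathcal L=-2F'(h^2+p^2).$$
Taylor's formula at $p=0$ yields Eq. (S3). General bodies follow by approximation, because $h$ and $\varrho$ converge uniformly and $p$ converges boundedly almost everywhere.

For $j\ge2$, apply Eq. (S3) to the projection of $Z\cap\mathbb R^j$ on the plane $(e_1,e_j)$. In direction $e_1$, its support function is $h_j$, its radial function is $h_{j-1}$, and $p=e_j\cdot x_j$. Taking expectations and using isotropy gives
$$\mathbb E[F(h_{j-1}^2)]=\mathbb E\Big[F(h_j^2)-2\int_0^{|p|}(|p|-\xi)F'(h_j^2+\xi^2)\,d\xi\Big].\tag{S4}$$
Isotropy also shows that, given $h_j$ and $|x_j|$, we have $p^2=(|x_j|^2-h_j^2)\,\omega^2$. Here $\omega$ is a coordinate of a uniform unit vector in $\mathbb R^{j-1}$, so $\mathbb E[\omega^2]=1/(j-1)$.

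With $F(z)=z$, Eq. (S4) becomes
$$j\,\mathbb E[h_j^2]=(j-1)\,\mathbb E[h_{j-1}^2]+\mathbb E[|x_j|^2].$$
Since $h_1=|x_1|$, summing over $j$ and using Eq. (S2) proves Eq. (3).

As a check, take $N(H)\propto H^2$ instead of Eq. (1), so that $N=2d\Lambda$. Equation (3) and Eq. (S11) below then give exactly $d(d+1)$ facets on average, the known value [5].

### C. Exponential moments: concentration

For $n\le d$, let $W_n^2=n^{-1}\int_0^n\Lambda^{-1}(y)^2dy$. We prove
$$\mathbb P(|h_n-W_n|>\varepsilon W_n)\le Ce^{-cn},\tag{S5}$$
with constants depending only on $\varepsilon$. The case $n=d$ is Eq. (5).

Choose units in which $\Lambda^{-1}(2n)=1$, so that $W_n^2\ge1/12$ by concavity. In this subsection only, let $h_j$ refer to the intersection of $Z$ with the unit ball. This changes $h_n$ only if $\Gamma_n>2n$, an event of probability at most $e^{-n/4}$.

The truncated body is isotropic, so Eq. (S4) still applies. Its maximizer has squared norm $X_j=\min(|x_j|^2,1)$, because a maximizer in the open ball would be a local, hence global, maximizer of the original program. Thus $X_j=\ell(\Gamma_j)$, where $\ell(y)=\min(\Lambda^{-1}(y_+)^2,1)$.

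Take $F(z)=e^{\lambda z}$ with $\lambda=\mu(j-1)$ and $|\mu|\le1/4$. The bracket in Eq. (S4) equals
$$e^{\lambda h_j^2}\Big[1-\sum_{m\ge1}\frac{\lambda^mp^{2m}}{m!\,(2m-1)}\Big].$$
Average over $\omega$. The term $m=1$ gives $\mu(X_j-h_j^2)$. Since $(j-1)^m\,\mathbb E[\omega^{2m}]\le(2m-1)!!\le2^mm!$, the other terms total at most $8\mu^2/3$ in absolute value.

The averaged factor is therefore $\exp[-\mu(X_j-h_j^2)+O(\mu^2)]$, with an absolute constant in the error. Writing $M_j=\mathbb E[e^{\mu jh_j^2}]$ and $M_0=1$, we obtain
$$\mathbb E\big[e^{\mu(jh_j^2-X_j)}\big]\le e^{C\mu^2}M_{j-1}.\tag{S6}$$
This holds trivially for $j=1$ as well.

Fix $\delta\in(0,1)$. For $j\le n$, the Chernoff bound gives $|\Gamma_j-j|\le\delta n$ except with probability $2e^{-\delta^2n/4}$. Outside that exceptional event,
$$|X_j-\ell(j)|\le\Delta_j:=\ell(j+\delta n)-\ell(j-\delta n).$$

Choose $\mu=\pm\delta^2/16$. Since $e^{\mu jh_j^2}$ lies between $e^{-|\mu|n}$ and $e^{|\mu|n}$, the exceptional event contributes at most $2e^{-\delta^2n/8}M_j$ to $M_j$. Equation (S6) now gives
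$$(1-2e^{-\delta^2n/8})\,M_j\le\exp\big[\mu\ell(j)+|\mu|\Delta_j+C\mu^2\big]M_{j-1}.$$

Because $\ell$ is monotone with values in $[0,1]$, we have $\sum_j\Delta_j\le2\delta n+1$ and $|\sum_j\ell(j)-nW_n^2|\le1$. Iterating, for $n$ large in terms of $\delta$,
$$\mathbb E\big[e^{\mu n(h_n^2-W_n^2)}\big]\le Ce^{C|\mu|\delta n}.$$
Markov's inequality, for both signs of $\mu$, bounds $\mathbb P(|h_n^2-W_n^2|>(C+1)\delta)$ by $2Ce^{-\delta^3n/16}$. Taking $\delta$ small proves Eq. (S5), with small $n$ absorbed in the constant.

## II. Density regimes

By passing to subsequences, it suffices to treat $\hat\varphi$ converging in $[0,\infty]$. The fixed-density arguments apply unchanged to sequences with a finite positive limit.

The density of $T$ is $c_d(1-T^2)^{(d-3)/2}$, with $c_d\asymp\sqrt d$. Expanding Eq. (1) gives $\Lambda(r)=\sum_{m=1}^da_mr^m$, where $a_m=d\hat\varphi\binom dm\mathbb E[T_+^m]$.

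Let $q(r)=r\Lambda'(r)/\Lambda(r)$. Under weights proportional to $a_mr^m$, $q(r)$ is the average of $m$, and $\beta(r)$ is the average of
$$\frac{m\,\mathbb E[T^{m-1}\sqrt{1-T^2};\,T>0]}{\mathbb E[T_+^m]}=\frac{2\,\Gamma(d/2)\,\Gamma(m/2+1)}{\Gamma((d-1)/2)\,\Gamma((m+1)/2)}.$$
The latter increases with $m$, by log-convexity of the Gamma function. Hence both $q$ and $\beta$ increase with $r$, and
$$\Lambda(yr)\ge y^{q(r)}\Lambda(r)\qquad(y\ge1).\tag{S7}$$

### A. Finite and high density

The variable $\sqrt d\,T$ converges in law to a standard Gaussian $G$, and $\mathbb E[e^{s\sqrt dT}]\le e^{s^2/2}$. Also $\mathbb E[e^{sG_+}-1]=A(s)$. At fixed density, locally uniformly in $s>0$, we therefore have
$$\frac{\Lambda(s/\sqrt d)}d\to\hat\varphi A(s),\qquad \frac{\beta(s/\sqrt d)}{\sqrt d}\to\frac{s\,(A(s)+1/2)}{A(s)}.\tag{S8}$$
Thus $\sqrt d\,R\to s_*$ and $dW^2\to\int_0^{s_*}2s(1-\hat\varphi A(s))\,ds$. The identity $2sA=2A'-s-\sqrt{2/\pi}$ evaluates this integral to the $w^2$ of Eq. (8).

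For $\hat\varphi\to\infty$, set $r=s/(\hat\varphi\sqrt d)$. The same argument gives
$$\Lambda(r)/d\to s/\sqrt{2\pi},\qquad \beta(r)/\sqrt d\to\sqrt{\pi/2},\qquad \hat\varphi\sqrt d\,W\to\sqrt{2\pi/3}.\tag{S9}$$
In both regimes $R\le C/\sqrt d$.

### B. Low density

Parametrize the radius by $\vartheta\in(0,1)$, and define $t$, through
$$r=\frac{\sqrt{\vartheta(1+\vartheta)}}{1-\vartheta},\qquad t=\sqrt{\frac{\vartheta}{1+\vartheta}} .$$
Both $r$ and $r^2/\vartheta$ increase with $\vartheta$. Hence $\vartheta(yr)/\vartheta(r)$ lies between $1$ and $y^2$.

The function $\psi(T)=\log(1+rT)+\frac12\log(1-T^2)$ has its maximum on $(0,1)$ at $T=t$, where
$$1+rt=\frac1{1-\vartheta},\qquad e^{-\psi(t)}=(1-\vartheta)\sqrt{1+\vartheta}\le e^{-\vartheta/2}.$$
Moreover $-\psi''\ge1$ everywhere, and $-\psi''$ is bounded by an absolute constant on $[t/2,t]$.

Suppose $d\vartheta\to\infty$, so that $\sqrt d\,t\to\infty$. Then $\int_0^1e^{(d-3)\psi}dT\asymp d^{-1/2}e^{(d-3)\psi(t)}$, and the normalized density is at most $C\sqrt d\,e^{-(d-3)(T-t)^2/2}$. Under this density, $T/t\to1$ in every $L^p$.

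The ratio $(1+rT)/(1+rt)$ lies between $1$ and $T/t$. Fixed powers of $1+rT$ may thus be evaluated at $T=t$. Applying this to the integrals defining $\Lambda$, $\Lambda'$ and $b$ gives
$$\Lambda(r)\asymp d\hat\varphi\,\big[(1-\vartheta)\sqrt{1+\vartheta}\,\big]^{-d},\qquad q(r)\sim d\vartheta,\qquad \beta(r)\sim d\sqrt\vartheta .\tag{S10}$$
The term $-1$ in Eq. (1) is negligible because $e^{d\psi(t)}\to\infty$. These estimates hold along every sequence with $d\vartheta\to\infty$, so they are uniform on any range of radii where $\inf d\vartheta\to\infty$.

Now let $\hat\varphi\to0$, and define $r_*$ by $\vartheta(r_*)=\theta$. Equation (12) forces $d\theta\to\infty$, so Eq. (S10) gives $\Lambda(r_*)\asymp d$ and $q(r_*/2)\to\infty$. By Eq. (S7), $\Lambda(yr_*)/d$ tends to $0$ for $y<1$ and to $\infty$ for $y>1$. Therefore
$$R\sim W\sim r_*,\qquad |x_d|/r_*\to1\ \text{ in probability}.$$

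## III. Facets and faces of small codimension

Let $\nu_k(r)$ be the mean number of $k$-sets of planes whose intersection lies within distance $r$ of the origin. In particular $\nu_1=N$.

A $k$-set supports a $(d-k)$-face exactly when its intersection meets the cell of the other planes. A flat of dimension $d-k$ at distance $r$ can be rotated onto $\{x\in\mathbb R^{d-k+1}:e_1\cdot x=r\}$. That flat meets $Z$ exactly when $h_{d-k+1}\ge r$. The Mecke formula therefore gives
$$\mathbb E[f_{d-k}]=\mathbb E[\nu_k(h_{d-k+1})].\tag{S11}$$
For $k=1$ this is a dual Efron identity, as in Ref. [12].

### A. Facets at all densities

We first evaluate $N$ near $W$. At finite and high density, $W\to0$, so
$$N(yW)=d\hat\varphi\,[e^{(1+o(1))ydW}-1].$$
By Sec. II A, Eq. (7) then implies Eq. (11) and the case $k=1$ of Eq. (9).

At low density, $N(r_*)=d\,(e^{d\Sigma(\theta)}-\hat\varphi)$ and $\Sigma(\theta)\asymp\sqrt\theta$. Multiplying $r_*$ by $1\pm\varepsilon$ changes $d\log(1+r_*)$ by $O(\varepsilon d\sqrt\theta)$. Since $d\sqrt\theta\gg\log d$, Eq. (7) implies the facet statement in Eq. (13).

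To prove Eq. (7), we may take $\varepsilon$ small. Set $H_\pm=(1\pm\varepsilon/2)W$. The estimates just made show that $N(H_\pm)\to\infty$ in every regime, so the number of planes within $H_\pm$ is $(1+o(1))N(H_\pm)$ in probability.

By Eq. (5), the mean number of planes within $H_-$ that carry no facet is at most $N(H_-)\,\mathbb P(h<H_-)=o(N(H_-))$. The mean number of facets beyond $H_+$ is at most $\mathbb E[N(h);h>H_+]$. We claim that
$$\mathbb E[N(h);\,h>H_+]=o(N(H_+)).\tag{S12}$$
Markov's inequality then places $f_{d-1}$, like its mean, between $(1-o(1))N(H_-)$ and $(1+o(1))N(H_+)$. Convexity of $N$ absorbs the prefactors and gives Eq. (7).

It remains to prove Eq. (S12). Write $Y=\Gamma_d/d$.

At finite and high density, Eq. (S1) gives $h\le|x_d|\le2H_+\max(1,Y)$. Since $N(yH)\le ye^{dHy}N(H)$ and $H_+\le C/\sqrt d$, we have $N(h)/N(H_+)\le e^{C\sqrt d(1+Y)}$. This bound has second moment $e^{O(\sqrt d)}$. Cauchy–Schwarz and Eq. (5) prove the claim.

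At low density, $H_+\ge(1+\varepsilon/4)R$ for large $d$, and $q=q(R)\to\infty$. If $|x_d|=yR$ with $y\ge1$, then $Y\ge y^q$ by Eq. (S7). For $q\ge4$ it follows that
$$N(h)\le y^dN(R)\le e^{\Gamma_d/4}N(R).$$
With $K=(1+\varepsilon/4)^q\to\infty$, the left side of Eq. (S12) is thus at most
$$N(R)\,\mathbb E[e^{\Gamma_d/4};\,\Gamma_d\ge Kd]\le N(R)\,2^de^{-Kd/4}=o(N(H_+)).$$

### B. Square-root law: upper bound

Fix $\hat\varphi$ and $\varepsilon\in(0,1/2)$. Let $k=o(d)$ and $n=d-k+1$. Since $dW^2-kR^2\le nW_n^2\le dW^2$, we have $\sqrt d\,W_n\to w$.

If $k$ planes share a point of norm at most $r$, then $\sum H_i\le S:=r|\sum u_i|$. This constraint defines a simplex of volume $S^k/k!$ in the variables $H_i$. Using $N'(H)\le d^2\hat\varphi e^{dH}$,
$$\nu_k(r)\le\frac{(d^2\hat\varphi)^k}{k!}\,\mathbb E\Big[\frac{S^k}{k!}e^{dS}\Big]\le\frac{(d\hat\varphi/\varepsilon)^k}{k!}\,\mathbb E\big[e^{(1+\varepsilon)dS}\big].$$

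Write $u_i=g_i/|g_i|$ with standard Gaussian vectors $g_i$. Then $u_i=\mathbb E[g_i\,|\,u_i]/\bar\chi$, where $\bar\chi=\mathbb E|g_1|\ge\sqrt{d-1}$. Jensen's inequality and Gaussian concentration give, for $\lambda>0$,
$$\mathbb E\,e^{\lambda|\sum u_i|}\le\mathbb E\,e^{\lambda\sqrt k\,|g_1|/\bar\chi}\le\exp\Big[\lambda\sqrt k+\frac{\lambda^2k}{2(d-1)}\Big].$$
Because $k\log(d/k)=o(\sqrt{kd})$, Eq. (S11) yields
$$\mathbb E[f_{d-k}]\le e^{o(\sqrt{kd})}\,\mathbb E\exp\big[(1+\varepsilon)s\sqrt{kd}+4ks^2\big],\qquad s=\sqrt d\,h_n .$$

By Eq. (S5), $s\le w+\varepsilon$ except with probability $Ce^{-cd}$. Moreover $\Lambda(r)\ge a_2r^2=\hat\varphi d(d-1)r^2/4$, so $s^2\le C\,\Gamma_n/d$. The exponent is thus at most $o(d)+o(1)\Gamma_n$, and the integrand has second moment $e^{o(d)}$.

By Cauchy–Schwarz the exceptional event is negligible. Therefore $\log\mathbb E[f_{d-k}]\le(w+o(1))\sqrt{kd}$, and Markov's inequality gives the same bound in probability.

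### C. Square-root law: lower bound

Consider the planes within $H_1=(1-\varepsilon)w/\sqrt{kd}$. For large $d$, their mean number $N_1$ satisfies
$$\log(N_1/k)\ge(1-2\varepsilon)\,w\sqrt{d/k}.$$
Typically they form at least $(N_1/2)^k/k!$ distinct $k$-sets.

The singular values of a $k\times d$ Gaussian matrix lie within $\sqrt k+\tau$ of $\sqrt d$, except with probability $2e^{-\tau^2/2}$ [13]. The matrix of $k$ independent unit normals therefore has smallest singular value at least $1-\varepsilon/2$, except with probability $Ce^{-cd}$. On that event, the intersection of the $k$ planes lies within distance
$$\frac{\sqrt k\,H_1}{1-\varepsilon/2}=\frac{1-\varepsilon}{1-\varepsilon/2}\,\frac w{\sqrt d}$$
of the origin. By Eq. (S5), it meets the cell of the other planes except with probability $Ce^{-cd}$.

The mean number of these $k$-sets that support no face is thus at most $Ce^{-cd}N_1^k/k!$. Since $2^ke^{-cd}\to0$, typically
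$$f_{d-k}\ge\tfrac12\,(N_1/2k)^k.$$
This also bounds the mean from below. Letting $\varepsilon\to0$ completes the proof of Eq. (9).

## IV. Vertices and the geometrical transition

### A. Mean vertex number in finite $d$

Apply the Mecke formula to $d$ planes, and change variables from their distances to their common point $x$. The Jacobian is $|\det U|$, where $U$ is the matrix of normals. Thus
$$\mathbb E[f_0]=\frac1{d!}\int dx\,e^{-\Lambda(|x|)}\int|\det U|\prod_{i=1}^d\sigma_x(du_i).\tag{S13}$$
Here $\sigma_x$ has density $N'(u\cdot x)\mathbf 1\{u\cdot x>0\}$ with respect to the uniform probability on the sphere.

Take the first axis along $x$ and write $u_i=(T_i,\sqrt{1-T_i^2}\,\omega_i)$. The $\omega_i$ are uniform unit vectors in $\mathbb R^{d-1}$, independent of each other and of the $T_i$. Expanding the determinant gives
$$\det U=\sum_{i=1}^d\pm\,T_i\prod_{l\ne i}\sqrt{1-T_l^2}\ \det(\omega_l)_{l\ne i}.\tag{S14}$$

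At $|x|=r$, the absolute value of each term integrates to $\Lambda'(r)b(r)^{d-1}D_1$. By the triangle inequality, the integral of $|\det U|$ is at most $d$ times this quantity. It is also at least this quantity, because $\omega_1\mapsto-\omega_1$ preserves the measure and reverses every term but the first. Finally,
$$\frac{V_dD_1}{(d-1)!}\int_0^\infty\big(rb(r)\big)^{d-1}e^{-\Lambda(r)}\Lambda'(r)\,dr=I,$$
which proves Eq. (6).

### B. Growth rate of the mean

Comparison with a Gaussian matrix gives the classical formula $D_p=\prod_{i=1}^{d-1}\mathbb E[\chi_i^p]/\mathbb E[\chi_{d-1}^p]$, where $\chi_i$ is a chi variable with $i$ degrees of freedom [14]. Hence $D_p=e^{-pd/2+o(d)}$ for fixed $p$. Since $V_d^{1/d}\sim\sqrt{2\pi e/d}$,
$$\mathbb E[f_0]^{1/d}\sim\sqrt{2\pi}\ \mathbb E\Big[\big(\beta(|x_d|)/\sqrt d\,\big)^{d-1}\Big]^{1/d}.\tag{S15}$$

Consider finite or high density. From $N'\le dN+d^2\hat\varphi$ and $\Lambda(r)\ge a_1r$, we get $\beta(r)\le dr+1/\mathbb E[T_+]$. Equation (S1) then gives $\beta(|x_d|)/\sqrt d\le C(1+Y)$.

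The density of $Y$ is $e^{o(d)}y^{-1}(ye^{1-y})^d$, so this bound makes very small and very large $y$ negligible. Laplace's method applies on the remaining compact range. With Eq. (S8) and $y=\hat\varphi A(s)$, it gives Eq. (10). With Eq. (S9), it gives the limit $\pi$.

Consider low density, and let $q=q(R)\to\infty$. Since $\beta$ increases and $\mathbb P(\Gamma_d\ge d)\ge c$, we have $\mathbb E[\beta(|x_d|)^{d-1}]\ge c\,\beta(R)^{d-1}$.

Conversely, Eq. (S10) and $\vartheta(yR)\le y^2\vartheta(R)$ give $\beta(yR)\le(1+o(1))\,y\,\beta(R)$, uniformly for $y\ge1$. By Eq. (S7),
$$\beta(|x_d|)\le(1+o(1))\,\beta(R)\max(1,Y)^{1/q}.$$
Also $\mathbb E[\max(1,Y)^{d/q}]\le\mathbb E[e^{\Gamma_d/q}]=(1-1/q)^{-d}=e^{o(d)}$. As $\beta(R)\sim d\sqrt\theta$, Eq. (S15) gives $\mathbb E[f_0]^{1/d}\sim\sqrt{2\pi d\theta}$.

### C. External angles: typical vertex number

The upper bounds on $f_0$ in Eqs. (13) and (14) follow from Markov's inequality.

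For the lower bound in Eq. (14), fix $0<a<1/\sqrt3$. By Eqs. (5), (S1) and (S2), typically $h/|x_d|\ge a$. By isotropy and Markov's inequality, typically at least half of all directions then make a cosine of at least $a$ with some vertex. Each such cap has measure at most $(1-a^2)^{(d-1)/2}$, so
$$f_0\ge\tfrac12(1-a^2)^{-(d-1)/2}.$$
Letting $a\to1/\sqrt3$ proves Eq. (14).

It remains to prove the sharp lower bound at low density. For a vertex $x$, let $\gamma(x)$ be the fraction of directions in which $x$ is the maximizer.

Let $\mathcal V$ be the set of vertices with $\big||x|/r_*-1\big|\le\varepsilon_d$. By Sec. II B, we can choose $\varepsilon_d\to0$ so slowly that $\mathbb P(x_d\in\mathcal V)\to1$. By isotropy, $\sum_{\mathcal V}\gamma(x)\to1$ in probability.

The normal cone at $x$ is spanned by $u_1,\dots,u_d$. Its intersection with the unit ball has volume $V_d\gamma(x)$ and lies in the simplex with vertices $0$ and $u_i/T_i$, where $T_i=H_i/|x|$. Hence
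$$\gamma(x)\le\frac{|\det U|}{d!\,V_d\prod_iT_i}.$$

To control small $T_i$, set $H_0=\theta/[4(1-\theta)]$. By Eq. (12),
$$N(H_0)\le d\,\big[\sqrt{1+\theta}\,(1-3\theta/4)\big]^d\le d\,e^{-d\theta/4}=o(d).$$
Let $\Xi$ be the sum of $\log(H_0/H)$ over all planes with $H<H_0$. By convexity of $N$, its mean is $\int_0^{H_0}N(H)\,dH/H\le N(H_0)$. Thus $\Xi=o(d)$ in probability.

Every vertex then satisfies $\gamma\le e^{\Xi}\tilde\gamma$, where
$$\tilde\gamma(x)=\frac{|\det U|}{d!\,V_d\prod_i\tilde T_i},\qquad \tilde T_i=\max(T_i,H_0/|x|).$$

We compute $\mathbb E\sum_{\mathcal V}\tilde\gamma^2$ as in Eq. (S13), bounding $|\det U|^3$ by $d^2$ times the sum of the absolute cubes of the terms in Eq. (S14). Uniformly over the radii $r$ allowed in $\mathcal V$, we have $\vartheta\sim\theta$ and $H_0/r\sim t/4$.

Under the normalized measure $\sigma_x$, $T/t\to1$ in probability by Sec. II B, and $\tilde T\ge t/5$ for large $d$. Bounded convergence gives
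$$\int\frac{(1-T^2)^{3/2}}{\tilde T^2}\,d\sigma_x\sim b(r)\,\frac{1-t^2}{t^2}\sim\frac{b(r)}\theta .$$
In addition, $\int T^3\tilde T^{-2}d\sigma_x\le\Lambda'(r)$. The radial integral is therefore bounded by the one in Sec. IV A, and
$$\mathbb E\sum_{\mathcal V}\tilde\gamma^2\le e^{o(d)}\,\frac{D_3/D_1}{(d!\,V_d)^2\,\theta^d}\;I=e^{o(d)}(2\pi d\theta)^{-d/2}.$$
The last step uses $D_3/D_1=e^{-d+o(d)}$, $(d!\,V_d)^{2/d}\sim2\pi d/e$ and $I^{1/d}\sim\sqrt{2\pi d\theta}$.

Finally, Cauchy–Schwarz gives
$$\Big(\sum_{\mathcal V}\gamma\Big)^2\le f_0\,e^{2\Xi}\sum_{\mathcal V}\tilde\gamma^2 .$$
The left side tends to one in probability. Markov's inequality on the last sum yields $f_0^{1/d}\ge(1-o(1))\sqrt{2\pi d\theta}$ in probability, which completes the proof of Eq. (13).

If $\liminf\hat\varphi>0$, Sec. IV B and Eq. (14) keep $f_0^{1/d}$ typically between two constants larger than one, and likewise $\mathbb E[f_0]^{1/d}$. Along any subsequence with $\hat\varphi\to0$, both diverge as $\sqrt{2\pi d\theta}$. This proves the geometrical transition.
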